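# Nonlinear Hydrodynamics of Normal and Superfluid Atomic Gases with Spin-orbit Coupling at Arbitrary Detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman-induced spin-orbit coupling deprives an atomic gas of Galilean invariance. Hou and Yu obtained the resulting hydrodynamics in linearized form, for the normal phase at zero detuning. Here we derive the nonlinear equations for any detuning and interaction strength, in the normal, superfluid and stripe phases at finite temperature, and close them with the static equation of state. We obtain all sound velocities in every direction, and a sum rule that replaces Landau's $\rho=\rho_n+\rho_s$. At weak Raman coupling, spin relaxation can damp sound in one direction and leave it undamped in the opposite one. For the normal unitary Fermi gas this happens at the universal detuning $|\delta|=3k_{\rm r}c_\infty$, where $k_{\rm r}$ is the recoil momentum and $c_\infty$ the sound velocity without lasers. Finally, we solve the trapped one-dimensional problem exactly in two regimes. For a degenerate Fermi gas confined to the two minima of the lower band, we prove that the spectrum is purely continuous, so that the hydrodynamic equations have no dipole mode.

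---

Raman dressing has given neutral atoms a spin-orbit coupling, first in Bose gases [1] and then in Fermi gases [2]. Two laser beams flip the (pseudo-)spin of an atom and transfer to it a momentum $2k_{\rm r}$ along $x$. In the spin basis that follows the laser phase, one atom is described by ($\hbar=k_{\rm B}=1$)

$$H_0=\frac{(\mathbf k+k_{\rm r}\sigma_z\hat x)^2}{2m}-\frac\delta2\sigma_z+\frac\Omega2\sigma_x ,\tag{1}$$

with detuning $\delta$ and Rabi frequency $\Omega$. We write $\epsilon_{\rm r}=k_{\rm r}^2/2m$. For $\delta=0$ and $\Omega<4\epsilon_{\rm r}$ the lower band has two minima, separated by a barrier whose top lies at $\epsilon_{\rm r}-\Omega/2$. The Hamiltonian is translation invariant, but a boost adds to it a Zeeman term [3].

The consequences are well understood for condensates at zero temperature. There the spin susceptibility controls the dipole frequency [4], the product of the two sound velocities along $x$ [5], and the superfluid density [6]. Poli *et al.* recently gave the linear hydrodynamics of the stripe phase at $T=0$ and $\delta=0$ [7]. They left finite temperature open, and expected an additional sound mode there by analogy with Galilean superfluid smectics [8].

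Less is known at finite temperature. Hou and Yu [9] derived the linear, dissipationless equations of the normal gas at $\delta=0$, evaluated them for ideal fermions, and estimated the dipole frequency variationally. They deferred detuning, interactions and condensation. General theories of isotropic fluids without boost symmetry have since been constructed [10], but they treat the velocity dependence of the pressure as an unknown function. Two-fluid theories exist for a constant anisotropic effective mass [11] and for one-dimensional quantum liquids [12].

In this work we settle the three cases deferred in Ref. [9], under the same assumption of local equilibrium. We first use the boost property of Ref. [3] to fix the velocity dependence of the many-body pressure exactly, which closes the nonlinear equations in all three phases. We then determine the sound modes and their attenuation at weak Raman coupling. Last, we replace the variational dipole frequency by exact results, and identify a regime where it fails qualitatively.

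## Results

**Nonlinear Hydrodynamic Equations.** Let $H_\delta$ be the sum of $H_0$ over the atoms plus an interaction $V$. We take $V$ to be short ranged, isotropic, translation invariant and independent of momenta. Its strength and spin dependence are arbitrary, and the atoms may be bosons or fermions.

The slow variables are the densities $n$, $\mathbf g$ and $\epsilon$ of number $N$, momentum $\mathbf K=\sum_i\mathbf k_i$ and energy, together with $\ell$ phase gradients $\mathbf u_\alpha=\nabla\phi_\alpha$. A normal gas has $\ell=0$. A uniform superfluid has $\ell=1$, with $\phi$ half the pair phase for paired fermions. The stripe phase has $\ell=2$, one phase for each of its two principal plane waves. We stay away from phase transitions, so that the equation of state is smooth.

Local equilibrium is the ensemble $\exp[-(H_\delta-\mu N-\mathbf v\cdot\mathbf K)/T]$ at fixed $\mathbf u_\alpha$. Its pressure obeys

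$$dP=s\,dT+n\,d\mu+\mathbf g\cdot d\mathbf v-\sum_\alpha\mathbf j_\alpha\cdot d\mathbf u_\alpha,\qquad \epsilon+P=Ts+\mu n+\mathbf v\cdot\mathbf g .\tag{2}$$

Here $s$ is the entropy density, and the first relation defines $\mathbf j_\alpha$.

The unitary operator $\mathcal U=\exp(im\mathbf v\cdot\sum_i\mathbf r_i)$ shifts each $\mathbf k_i$ by $m\mathbf v$ and commutes with $V$. Expanding the square in Eq. (1) gives

$$\mathcal U^\dagger(H_\delta-\mu N-\mathbf v\cdot\mathbf K)\,\mathcal U=H_{\delta-2k_{\rm r}v_x}-(\mu+mv^2/2)N .\tag{3}$$

In a periodic box $m\mathbf v$ must be an allowed wave vector, a restriction that disappears in the thermodynamic limit. The same transformation shifts every phase gradient by $-m\mathbf v$. Let $\mathcal P$ be the *static* pressure, that is, the pressure at $\mathbf v=0$ and detuning $2h$. Then

$$P=\mathcal P(T,\bar\mu,h,\mathbf w_\alpha),\qquad \bar\mu=\mu+\frac{mv^2}2,\quad h=\frac\delta2-k_{\rm r}v_x,\quad \mathbf w_\alpha=\mathbf u_\alpha-m\mathbf v .\tag{4}$$

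The derivative $M=\partial\mathcal P/\partial h$ is the density of $S=\sum_i\sigma_{z,i}$. Differentiating Eq. (4) with respect to $\mathbf v$ yields

$$\mathbf g=mn\mathbf v+m\sum_\alpha\mathbf j_\alpha-k_{\rm r}M\hat x .\tag{5}$$

We now find the currents. The velocity operator is $(\mathbf k+k_{\rm r}\sigma_z\hat x)/m$, so by Eq. (5) the number current is $\mathbf j^n=n\mathbf v+\sum_\alpha\mathbf j_\alpha$.

For the momentum current $\Pi_{ab}$, deform a box of volume $\mathcal V$ by $r_b\to r_b+\varepsilon_{ab}r_a$. This changes the Hamiltonian by $-\mathcal V\Pi_{ab}\varepsilon_{ab}$, $K_a$ by $-\varepsilon_{ab}K_b$, and $u_{\alpha a}$ by $-\varepsilon_{ab}u_{\alpha b}$. Equating the mean change of $H_\delta-\mathbf v\cdot\mathbf K$ to the change of $-P\mathcal V$ gives

$$\Pi_{ab}=P\delta_{ab}+v_ag_b+\sum_\alpha j_{\alpha a}u_{\alpha b}.\tag{6}$$

The equilibrium state is stationary under $H_\delta-\mu N-\mathbf v\cdot\mathbf K$, so $\partial_t\phi_\alpha=-\mu-\mathbf v\cdot\mathbf u_\alpha$. With an external potential $U$ we therefore have

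$$\partial_tn+\nabla\cdot\mathbf j^n=0,\qquad \partial_tg_b+\partial_a\Pi_{ab}=-n\,\partial_bU,\qquad \partial_t\mathbf u_\alpha+\nabla(\mu+\mathbf v\cdot\mathbf u_\alpha+U)=0 .\tag{7}$$

The remaining equation follows by the method of Landau and Khalatnikov [13]. Insert Eq. (7) into $d\epsilon=Tds+\mu\,dn+\mathbf v\cdot d\mathbf g+\sum_\alpha\mathbf j_\alpha\cdot d\mathbf u_\alpha$. Using Eq. (2) for $\nabla P$, and $\nabla\times\mathbf u_\alpha=0$, one finds

$$\partial_t\epsilon+\nabla\cdot\Big[(\epsilon+P)\mathbf v+\sum_\alpha(\mu+\mathbf v\cdot\mathbf u_\alpha)\mathbf j_\alpha\Big]+\mathbf j^n\cdot\nabla U=T\,[\partial_ts+\nabla\cdot(s\mathbf v)] .\tag{8}$$

Suppose the energy current differed from the first bracket by a function of state $\mathbf J$. The total entropy would then change at the rate $\int\mathbf J\cdot\nabla(1/T)$. Without dissipation this vanishes for all profiles, so $\oint J_a\,d(1/T)=0$ on every loop in state space. Hence $\mathbf J$ depends only on $T$. It is then zero, because an equilibrium gas at rest carries no energy current [14]. Thus

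$$\partial_ts+\nabla\cdot(s\mathbf v)=0 .\tag{9}$$

Equations (4)–(7) and (9) form a closed nonlinear system whose only input is $\mathcal P$. In the normal phase, with $p=M/n$, $\bar s=s/n$ and $D_t=\partial_t+\mathbf v\cdot\nabla$, they become

$$D_tn=-n\nabla\cdot\mathbf v,\qquad D_t\bar s=0,\qquad D_t(m\mathbf v-k_{\rm r}p\,\hat x)=-\frac{\nabla P}{n}-\nabla U ,\tag{10}$$

where $P$ and $p$ are evaluated at the Doppler-shifted field $h=\delta/2-k_{\rm r}v_x$.

**Momentum Susceptibility.** In the normal phase, Eq. (5) gives the central quantity of Ref. [9] for any interaction and detuning:

$$\chi_{ab}\equiv\Big(\frac{\partial g_a}{\partial v_b}\Big)_{T,\mu,\mathbf v=0}=mn\,\delta_{ab}+k_{\rm r}^2\Big(\frac{\partial M}{\partial h}\Big)_{T,\mu}\delta_{ax}\delta_{bx}.\tag{11}$$

Since $\mathcal P$ is convex in $h$, always $\chi_{xx}\ge mn$.

In two limits $\mathcal P$ reduces to the pressure $P_{\rm f}(T,\mu,h)$ of the laser-free gas with chemical potentials $\mu\pm h$. If $V$ is diagonal in the $\sigma_z$ basis, $k_{\rm r}$ can be gauged away at $\Omega=0$, so $\mathcal P=P_{\rm f}+O(\Omega^2)$. If $V$ is spin independent, as for $s$-wave fermions, a spin rotation gives $\mathcal P=P_{\rm f}(T,\mu,\sqrt{h^2+\Omega^2/4})+O(k_{\rm r}^2)$. At $\delta=0$, with $p_{\rm f}(h)$ the laser-free polarization, these limits give

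$$\frac{\chi_{xx}}{mn}\simeq1+2\epsilon_{\rm r}\,p_{\rm f}'(0)\quad(\Omega\to0),\qquad \frac{\chi_{xx}}{mn}\simeq1+\frac{4\epsilon_{\rm r}}{\Omega}\,p_{\rm f}(\Omega/2)\quad(k_{\rm r}\to0).\tag{12}$$

Neither formula expands in the interaction. At unitarity one can insert measured spin-imbalanced equations of state [15].

For superfluids we use $e(n,s,h,\mathbf w_\alpha)=\bar\mu n+Ts-\mathcal P$, which satisfies $de=\bar\mu\,dn+Tds-Mdh+\sum_\alpha\mathbf j_\alpha\cdot d\mathbf w_\alpha$. Its minimum lies at the equilibrium condensate wave vectors $\mathbf w_\alpha=Q_\alpha(n,s,h)\hat x$. Near the minimum,

$$e=e^0(n,s,h)+\frac1{2m}\sum_{\alpha\beta}(\mathbf w_\alpha-Q_\alpha\hat x)\cdot\mathsf n_{\alpha\beta}\,(\mathbf w_\beta-Q_\beta\hat x),\tag{13}$$

which defines the superfluid density tensor $\mathsf n$. Put $\mathcal D=n\partial_n+s\partial_s$, and let a superscript 0 mark quantities derived from $e^0$. To first order in $\mathbf j_\alpha$,

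$$\begin{aligned}\mathbf w_\alpha&=Q_\alpha\hat x+m\sum_\beta(\mathsf n^{-1})_{\alpha\beta}\,\mathbf j_\beta, & M&=M^0+\sum_\alpha j_{\alpha x}\partial_hQ_\alpha,\\ \bar\mu&=\mu^0-\sum_\alpha j_{\alpha x}\partial_nQ_\alpha, & P&=P^0-\sum_\alpha j_{\alpha x}\mathcal DQ_\alpha .\end{aligned}\tag{14}$$

Define the spin susceptibility per atom $\chi=n^{-1}(\partial M^0/\partial h)_{n,s}$, and $\kappa=k_{\rm r}^2\chi/m$. At fixed $n$ and $s$, Eqs. (4), (5) and (14) give $(\delta\mathbf g,\delta\mathbf u_\alpha)=\mathsf M\,(\mathbf v,\mathbf j_\alpha)$. With the index 0 referring to $\mathbf v$, the blocks of $\mathsf M$ are

$$\mathsf M_{00}=mn(1+\kappa\,\hat x\hat x),\qquad \mathsf M_{0\alpha}=\mathsf M_{\alpha0}=m-k_{\rm r}\partial_hQ_\alpha\,\hat x\hat x,\qquad \mathsf M_{\alpha\beta}=m(\mathsf n^{-1})_{\alpha\beta}.\tag{15}$$

The inertia of the entropy-carrying component is $\rho_*=(\partial g_x/\partial v_x)_{n,s,\mathbf u}$. For $\ell=1$, write $n_s=\mathsf n^{xx}$ and eliminate $j_x$ by setting $\delta u_x=0$. This gives the sum rule

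$$mn(1+\kappa)=\rho_*+mn_s\Big(1-\frac{k_{\rm r}}m\frac{\partial Q}{\partial h}\Big)^2 .\tag{16}$$

At $k_{\rm r}=0$ it is Landau's relation. Stability requires $\rho_*\ge0$, so it also bounds $n_s$ from above at every temperature. A uniform condensate at $T=0$ has $\mathbf g=n\mathbf u$, hence $\rho_*=0$ and $Q=-k_{\rm r}p$. Equation (16) then reduces to $n_s/n=1/(1+\kappa)$, the result of Ref. [6].

**Sound Velocities.** Set $U=0$ and perturb the state $\mathbf v=\mathbf j_\alpha=0$ by a wave $\propto e^{iq(\hat q\cdot\mathbf r-ct)}$. With $\parallel$ denoting the component along $\hat q$, Eqs. (7) and (9) become

$$\begin{aligned}c\,\delta n&=nv_\parallel+\sum_\alpha j_{\alpha\parallel}, & c\,\delta\mathbf g&=\hat q\,\delta P+\hat x\Big(\sum_\alpha Q_\alpha j_{\alpha\parallel}-k_{\rm r}Mv_\parallel\Big),\\ c\,\delta s&=sv_\parallel, & c\,\delta\mathbf u_\alpha&=\hat q\,(\delta\mu+Q_\alpha v_x),\end{aligned}\tag{17}$$

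where $\delta P=n\,\delta\mu+s\,\delta T-k_{\rm r}Mv_x$.

We first count the modes. The right-hand sides are the derivatives of the quadratic form

$$\Phi=v_\parallel\,\delta P+\sum_\alpha j_{\alpha\parallel}(\delta\mu+Q_\alpha v_x)\tag{18}$$

with respect to $\boldsymbol\lambda=(\delta\mu,\delta T,\mathbf v,j_{\alpha\parallel})$. The left-hand sides are $c\,\mathsf H^{-1}\boldsymbol\lambda$, where $\mathsf H$ is the Hessian of $\epsilon(n,s,\mathbf g,u_{\alpha\parallel})$. In a stable state at $T>0$, $\mathsf H$ is positive definite, so all $c$ are real. By Sylvester's law of inertia, the numbers of positive and negative $c$ equal the numbers of positive and negative squares in $\Phi$.

For $s>0$, Eq. (18) is a sum of $\ell+1$ products of linearly independent forms, and each product contributes one square of each sign. The only exception is $\ell=2$ with $\hat q=\pm\hat x$, where $v_\parallel=\pm v_x$ and the sum collapses to two products. Thus *exactly $\ell+1$ sounds travel in each direction, except that the stripe phase has two along $\pm x$*. This establishes the third sound anticipated in Ref. [7], at any detuning.

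To obtain the velocities, insert Eqs. (5) and (14) into Eq. (17). Any function $F(n,s,h)$ varies by

$$\delta F=c^{-1}\Big(v_\parallel\mathcal DF+\sum_\alpha j_{\alpha\parallel}\partial_nF\Big)-k_{\rm r}v_x\partial_hF .$$

We also use the Maxwell relations $\partial_h\mu^0=-\partial_nM^0$, $\partial_hP^0=(1-\mathcal D)M^0$ and $\mathcal D\mu^0=\partial_nP^0$. The nonzero $c$ are then the roots of

$$\det\big[c^2\,\mathsf M_{IJ}-c\,(G_{IJ}\,\hat x\hat q+G_{JI}\,\hat q\hat x)-K_{IJ}\,\hat q\hat q\big]=0,\qquad I,J=0,\dots,\ell,\tag{19}$$

with

$$\begin{aligned}&G_{00}=k_{\rm r}(\mathcal D-1)M^0,\quad G_{0\alpha}=Q_\alpha+k_{\rm r}\partial_nM^0,\quad G_{\alpha0}=-\mathcal DQ_\alpha,\quad G_{\alpha\beta}=-\partial_nQ_\alpha,\\ &K_{00}=\mathcal DP^0,\quad K_{0\alpha}=K_{\alpha0}=\partial_nP^0,\quad K_{\alpha\beta}=\partial_n\mu^0 .\end{aligned}\tag{20}$$

For $\ell=1$ and propagation along $x$, this is a quartic equation. Its odd terms make first and second sound each travel at different speeds along $+x$ and $-x$. The product of the four speeds is $\det K/\det\mathsf M^{xx}$. Here $\det\mathsf M^{xx}=m\rho_*/n_s$ and $\det K=s^2(e^0_{nn}e^0_{ss}-(e^0_{ns})^2)$, so

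$$c_{1+}c_{1-}c_{2+}c_{2-}=\frac{n_s}{m\rho_*}\,\frac{T\bar s^2}{\bar c_V}\Big(\frac{\partial P}{\partial n}\Big)_{T,h},\tag{21}$$

where $\bar c_V$ is the specific heat per atom at fixed $n$ and $h$. Equations (16) and (21) determine $n_s$ and $\rho_*$ from sound and equilibrium measurements.

For the normal gas it is useful to take $p$ as an independent variable. At fixed $\bar s$, the energy per atom $\bar e=e/n+hp$ obeys $d\bar e=P\,dn/n^2+h\,dp$. Hence

$$dP=mc_\infty^2\,dn+n\Lambda\,dp,\qquad dh=\Lambda\,\frac{dn}n+\frac{dp}\chi .\tag{22}$$

This defines the sound velocity at frozen polarization, $c_\infty$, and the coupling $\Lambda=n(\partial h/\partial n)_{\bar s,p}$. It follows that

$$K_{00}=B\equiv n(mc_\infty^2-\chi\Lambda^2)>0,\qquad -G_{00}=C\equiv k_{\rm r}n\chi\Lambda .\tag{23}$$

The matrix in Eq. (19) becomes $mn(c^2-c_\infty^2\hat q\hat q)+n\chi\,\mathbf f\mathbf f$, with $\mathbf f=k_{\rm r}c\,\hat x+\Lambda\hat q$. The last term has rank one. With $\cos\theta=\hat q\cdot\hat x$, the determinant therefore vanishes when

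$$m(c_\infty^2-c^2)(1+\kappa\sin^2\theta)=\chi\,(\Lambda+k_{\rm r}c\cos\theta)^2 .\tag{24}$$

Thus $|c|\le c_\infty$ in every direction. The speeds $c_\pm$ along $\pm x$ obey

$$c_+c_-=\frac{B}{mn(1+\kappa)},\qquad \frac1{c_+}-\frac1{c_-}=\frac{2C}B .\tag{25}$$

If $\delta=0$ and $\mathcal P$ is even in $h$, then $\Lambda=0$ and the velocities of Ref. [9] are recovered.

**One-way Sound Attenuation.** Equation (12) does not tend to $\chi_{xx}=mn$ as $\Omega\to0$. The reason is that the polarization takes ever longer to equilibrate. We describe this crossover in the normal phase, for $V$ diagonal in $\sigma_z$, by keeping $S$ as a slow variable. This is the relaxation method of Mandelstam and Leontovich [16], with the new feature that each spin flip carries a recoil.

The local ensemble is now $\exp[-(H_\delta|_{\Omega=0}-\mu N-\mathbf v\cdot\mathbf K-\mathcal AS)/T]$, so that $h=\delta/2-k_{\rm r}v_x+\mathcal A$. At $\Omega=0$ the gas is an ordinary mixture, with spin current $M\mathbf v$.

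A golden-rule Raman transition conserves $N$, $\mathbf K$ and the unperturbed energy, and changes $S$ by $\pm2$. The rates per volume of raising and lowering therefore obey $W_-=e^{2\mathcal A/T}W_+$ for any $V$. The first and third of Eqs. (10) are unchanged. Adding $\mathcal A\,dM$ to $d\epsilon$ in the derivation of Eq. (8), we obtain

$$nD_tp=2W_+\big(1-e^{2\mathcal A/T}\big),\qquad TD_t\bar s=-\mathcal A\,D_tp\ge0 .\tag{26}$$

Near equilibrium $D_tp=-\chi\mathcal A/\tau$, with $\tau=nT\chi/4W_+\propto\Omega^{-2}$. For example, a weakly interacting 3D Fermi gas has $W_+=\Omega^2m^2Tf_{\rm F}(\epsilon_*)/16\pi k_{\rm r}$. Here $f_{\rm F}$ is the Fermi function and $\epsilon_*=\epsilon_{\rm r}+\delta^2/16\epsilon_{\rm r}$ is the lowest energy at which the bare bands cross.

We let $\Omega\to0$ at fixed $\omega\tau$, where $\omega=cq$. Viscous, thermal and spin-diffusive losses per wavelength are proportional to $\omega$ and vanish in this limit. Equations (22) and (26) give

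$$(1-i\omega\tau)\,\delta p=-\chi\,(k_{\rm r}v_x+\Lambda\,\delta n/n).$$

Relaxation thus replaces $\chi$ by $\chi/(1-i\omega\tau)$, and Eq. (24) becomes

$$m(c_\infty^2-c^2)(1+\kappa\sin^2\theta-i\omega\tau)=\chi\,(\Lambda+k_{\rm r}c\cos\theta)^2 .\tag{27}$$

This connects Eq. (24) at $\omega\tau\ll1$ with Galilean sound at $\omega\tau\gg1$.

No wave grows. Indeed the wave energy

$$\tfrac12\int n\big[mv^2+mc_\infty^2(\delta n/n)^2+2\Lambda(\delta n/n)\,\delta p+(\delta p)^2/\chi\big]$$

is positive because $B>0$, and its time derivative is $-\int n\chi\mathcal A^2/\tau$.

For an undamped wave, $c>0$ and $\omega\ne0$ are real. The imaginary part of Eq. (27) then forces $c=c_\infty$, so the right-hand side must vanish. Hence *sound is undamped if and only if*

$$k_{\rm r}c_\infty\cos\theta=-\Lambda .\tag{28}$$

On this cone, the Doppler shift of the Raman resonance cancels the shift caused by compression.

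The condition is universal in a scale-invariant gas, where $\bar e=n^{1/\nu}\times$ a function of $\bar s$ and $p$. Then $h=\partial\bar e/\partial p\propto n^{1/\nu}$, so $\Lambda=h/\nu=\delta/2\nu$. The unitary Fermi gas has $\nu=3/2$, and Eq. (28) reads

$$\delta=-3k_{\rm r}c_\infty\cos\theta,\qquad mc_\infty^2=\frac{5P}{3n},\tag{29}$$

at every temperature and polarization of the normal phase.

Suppose the wave along $+x$ is undamped, so that $\Lambda=-k_{\rm r}c_\infty$. Stability then implies $\kappa<1$, and Eq. (27) factorizes on the $x$ axis:

$$q_+=\frac\omega{c_\infty},\qquad q_-=-\frac{\omega}{c_\infty}\,\frac{1+\kappa-i\omega\tau}{1-\kappa-i\omega\tau}.\tag{30}$$

The forward wave has no attenuation or dispersion at any $\omega\tau$. At $\omega\tau=1-\kappa$, the amplitude of the backward wave falls by $e^{-2\pi\kappa}$ per wavelength.

The effect is sizeable even in a classical 3D gas. There $p=\tanh(h/T)$, and $dT=\frac23h\,dp$ at fixed $n$ and $\bar s$. Hence $1/\chi=T\cosh^2(h/T)+2h^2/3T$. For $|\delta|=2T$ one finds $\kappa=\chi\Lambda^2/mc_\infty^2\approx0.09$, a loss of about 40% per wavelength.

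**Dipole Mode in Harmonic Traps.** Consider a normal gas in $U=m\omega_0^2r^2/2$, again in full local equilibrium. Let $\boldsymbol\xi$ be the displacement of a fluid element. Along its path, Eq. (22) gives

$$\Delta p=\chi(\Lambda\nabla\cdot\boldsymbol\xi-k_{\rm r}\dot\xi_x),\qquad \Delta P=-B\,\nabla\cdot\boldsymbol\xi-C\dot\xi_x .$$

At a fixed point, $\delta P=\Delta P+n\boldsymbol\xi\cdot\nabla U$ and $\delta n=-\nabla\cdot(n\boldsymbol\xi)$. Equation (10) then becomes

$$mn(\ddot{\boldsymbol\xi}+\kappa\ddot\xi_x\hat x)-C\hat x\,\nabla\cdot\dot{\boldsymbol\xi}-\nabla(C\dot\xi_x)=\nabla(B\nabla\cdot\boldsymbol\xi-n\boldsymbol\xi\cdot\nabla U)+\nabla\cdot(n\boldsymbol\xi)\,\nabla U .\tag{31}$$

For $C=0$ and uniform $\bar s$, this reduces to Eq. (13) of Ref. [9]. In a trap at $T>0$, however, $\bar s$ is not uniform, and that equation omits its advection. For a classical gas without lasers it gives the breathing frequency $\sqrt2\,\omega_0$, whereas Eq. (31) with $\boldsymbol\xi\propto\mathbf r$ gives the correct $2\omega_0$ [17].

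For $C=0$, Eq. (31) has the form $\ddot{\boldsymbol\xi}=-\mathcal L\boldsymbol\xi$, with $\mathcal L$ symmetric in the norm $\int n(\xi^2+\kappa\xi_x^2)$. A rigid displacement satisfies $\mathcal L\hat x=\omega_0^2\hat x/(1+\kappa)$. The distribution of frequencies that it excites therefore has the moments

$$\overline{\omega^2}=\frac{\omega_0^2}{\langle1+\kappa\rangle}\equiv\omega_{\rm HY}^2,\qquad \frac{\overline{\omega^4}}{\omega_{\rm HY}^4}=\langle1+\kappa\rangle\Big\langle\frac1{1+\kappa}\Big\rangle ,\tag{32}$$

where $\langle\cdot\rangle$ is the average over atoms. The quantity $\omega_{\rm HY}$ is the variational dipole frequency of Ref. [9]. In any dimension it is the root mean square of a distribution, and that distribution is sharp only if $\kappa$ is uniform.

In one dimension we can go further. This case includes a waveguide in transverse equilibrium, with $n$ and $P$ integrated over the cross section [18]. Equation (31) can be written as

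$$\Big[mn(1+\kappa)+\frac{C^2}B\Big]\ddot\xi=\Big(\partial_x+\frac CB\partial_t\Big)B\Big(\partial_x+\frac CB\partial_t\Big)\xi-mn\omega_0^2\,\xi .$$

A local shift of time, familiar from sound in moving fluids [19], removes the mixed derivatives. Setting $\xi=\eta(x)\exp[-i\omega(t-\int^x C\,dx'/B)]$ gives

$$-(B\eta')'+mn\omega_0^2\,\eta=mn(1+\kappa_P)\,\omega^2\eta,\qquad \kappa_P=\kappa+\frac{C^2}{mnB}=\frac{k_{\rm r}^2}m\Big(\frac{\partial p}{\partial h}\Big)_{P,\bar s}.\tag{33}$$

At any detuning, the inertia is thus set by the spin susceptibility at constant pressure. By the Rayleigh principle, the bottom of the spectrum of $\omega^2$ lies between $\omega_0^2/(1+\sup\kappa_P)$ and $\omega_0^2/\langle1+\kappa_P\rangle$.

In a dilute nondegenerate gas $P=nT$, and both $\kappa_P$ and $\Gamma=B/P$ depend only on $T$ and $h$. The density is Gaussian, so Eq. (33) is Hermite's equation. For all $\Omega$ and $\delta$,

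$$\omega_j^2=\omega_0^2\,\frac{1+j\Gamma}{1+\kappa_P},\qquad j=0,1,2,\dots\tag{34}$$

In the degenerate cases below, $\kappa$ diverges at the edge of the cloud. At a distance $d$ from the edge, $B\propto d^{\nu+1}$ and $n(1+\kappa)\propto d^{\nu-1}$, up to analytic factors. The local sound velocity $c_{\rm loc}=\sqrt{B/mn(1+\kappa)}$ then vanishes linearly, $c_{\rm loc}\simeq\gamma d$. The travel time $\vartheta=\int dx/c_{\rm loc}$ ranges over the whole real line, as in a non-reflecting tapered plate [20].

With $Z=[mn(1+\kappa)B]^{1/4}$ and $\psi=Z\eta$, Eq. (33) at $C=0$ becomes

$$-\psi_{\vartheta\vartheta}+\Big(\frac{\omega_0^2}{1+\kappa}+\frac{Z_{\vartheta\vartheta}}Z\Big)\psi=\omega^2\psi .\tag{35}$$

Since $Z\propto d^{\nu/2}\propto e^{-\nu\gamma|\vartheta|/2}$, the potential tends exponentially to $\omega_c^2$, where $\omega_c=\nu\gamma/2$. Such a Schrödinger operator needs no boundary condition. Its spectrum is purely absolutely continuous on $[\omega_c^2,\infty)$, with at most finitely many eigenvalues below [21].

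Take first a scale-invariant normal Fermi gas at $T=0$ and $\delta=0$, with the equation of state of the limit $\Omega\to0$. Let $R$ be the cloud radius, $E_F=m\omega_0^2R^2/2$, $z=x/R$ and $\rho=1-z^2$. Then $n\propto\rho^\nu$, $B=nE_F\rho/\nu$ and $\kappa=\kappa_0/\rho$. The exponent is $\nu=1/2$ in strictly one dimension and $\nu=5/2$ for a 3D gas in a harmonic waveguide. Ideal fermions have $\kappa_0=2\nu\epsilon_{\rm r}/E_F$. With $w=\omega/\omega_0$, Eq. (33) reads

$$\rho\,\eta_{zz}-2(\nu+1)z\,\eta_z+2\nu\big[w^2(1+\kappa_0/\rho)-1\big]\eta=0 ,\tag{36}$$

and $\omega_c^2=\nu\omega_0^2/2\kappa_0$.

Put $\eta=\rho^{(\sigma-\nu)/2}Y$, with $\sigma=\sqrt{\nu^2-2\nu\kappa_0w^2}$. This gives the Gegenbauer equation

$$\rho\,Y_{zz}-2(\sigma+1)z\,Y_z+\big[\nu(\nu-1)+2\nu w^2-\sigma(\sigma+1)\big]Y=0 .$$

A finite norm requires $\sigma>0$ and $Y$ regular at $z=\pm1$. Then $Y$ is a polynomial, of degree $j$ say, and the bracket equals $j(j+2\sigma+1)$. All discrete modes therefore follow from

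$$(j+\sigma)(j+\sigma+1)=\nu(\nu-1)+2\nu w^2 .\tag{37}$$

Since $\sigma$ decreases with $w$, mode $j$ exists precisely when $j(j+1)<\nu(\nu-1)+\nu^2/\kappa_0$. For the dipole mode, $j=0$, the solution is $\sigma=\nu(1-2\varepsilon)$ and

$$\omega_{\rm d}^2=\omega_0^2\,\frac{1-\varepsilon}{1+\kappa_0}=(1-\varepsilon^2)\,\omega_{\rm HY}^2,\qquad \varepsilon=\frac{\kappa_0}{2\nu(1+\kappa_0)}<\frac12 .\tag{38}$$

The second equality uses $\langle1/\rho\rangle=1+1/2\nu$. In the waveguide $\varepsilon<1/5$, so the variational frequency is accurate to about 2% or better. For the 1D ideal Fermi gas the exact result is

$$\omega_{\rm d}=\frac{\omega_0}{1+\epsilon_{\rm r}/E_F}\qquad(E_F>\epsilon_{\rm r}),\tag{39}$$

in place of $\omega_{\rm HY}=\omega_0/\sqrt{1+2\epsilon_{\rm r}/E_F}$. At $E_F=\epsilon_{\rm r}$ the mode merges with the continuum and disappears.

The disappearance is not restricted to weak coupling. Consider the 1D ideal Fermi gas at $T=0$, $\delta=0$ and any $\tilde\Omega=\Omega/4\epsilon_{\rm r}\in(0,1)$. Let the Fermi level at the trap centre lie below the barrier, and put $y=(\pi n/2k_{\rm r})^2$. In this regime $\kappa=1/y$, as shown in Ref. [9].

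In recoil units, the Fermi points $\pm k_1,\pm k_2$ solve $k^4-2(1+\mu)k^2+(1-\mu)^2-4\tilde\Omega^2=0$. Also $4y=(k_1-k_2)^2=2(1+\mu)-2k_1k_2$. Eliminating $k_1k_2$ gives

$$\frac\mu{\epsilon_{\rm r}}=f(y)=y-\frac{\tilde\Omega^2}{1-y},\qquad 0\le y\le y_0<1-\tilde\Omega ,\tag{40}$$

where $y_0$ is the central value. On this interval $f'>0$ and $f''<0$.

Let $X=x\sqrt{m\omega_0^2/2\epsilon_{\rm r}}$, so that $X^2=f(y_0)-f(y)$. Define $F(y)=X^2/f'(y)$. Here $c_{\rm loc}^2=2\epsilon_{\rm r}f'y^2/m(1+y)$, so near the edge $\nu=1/2$ and $\gamma^2=4F(0)\omega_0^2$. Therefore

$$\omega_c^2=\frac{F(0)}4\,\omega_0^2=\frac{E_F\,\omega_0^2}{4\epsilon_{\rm r}(1-\tilde\Omega^2)},\tag{41}$$

with $E_F$ measured from the band minimum.

In terms of $\zeta=n\eta$, and with $B=n^2\,d\mu/dn$, Eq. (33) becomes

$$-\partial_X\big(f'\sqrt y\;\partial_X\zeta\big)=w^2\,(1+y)\,y^{-3/2}\zeta .\tag{42}$$

Using $\partial_Xy=-2X/f'$, the positive function $\zeta_0=y^{1/4}$ satisfies

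$$-\partial_X\big(f'\sqrt y\;\partial_X\zeta_0\big)=\tfrac14\,[2y+F(y)]\,y^{-3/2}\zeta_0 .$$

Now $F'=-1-X^2f''/f'^2\ge-1$ and $F(y_0)=0$. Hence $F(0)\le y_0<1$, and

$$2y+F(y)\ge F(0)+y\ge F(0)(1+y).$$

For any $\zeta$ that vanishes near the edges, integration by parts gives

$$\begin{aligned}\int f'\sqrt y\,(\partial_X\zeta)^2dX&=\int f'\sqrt y\,\zeta_0^2\Big(\partial_X\frac\zeta{\zeta_0}\Big)^2dX+\int\frac{2y+F}{4y^{3/2}}\,\zeta^2dX\\ &\ge\frac{F(0)}4\int\frac{1+y}{y^{3/2}}\,\zeta^2dX .\end{aligned}\tag{43}$$

These functions form a core for the operator in Eq. (35), so there is no spectrum below $\omega_c$. *Throughout the double-well regime, the spectrum is purely absolutely continuous and there is no normal mode at all.*

A rigid displacement has finite norm, because $n(1+\kappa)\propto d^{-1/2}$ is integrable. After such a displacement, the centre-of-mass coordinate is therefore the cosine transform of an integrable function. It tends to zero by the Riemann–Lebesgue lemma, although the equation contains no dissipation.

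## Discussion

Equations (4)–(7) and (9) reduce the dissipationless hydrodynamics of a Raman-coupled gas to its equilibrium thermodynamics, with no expansion in the flow velocity, detuning or interaction. The derivation uses only that the coupling is linear in momentum. It carries over to Rashba or Weyl coupling, with $h$ replaced by a vector Zeeman field.

The results have three limitations. First, local equilibrium is assumed, as in Ref. [9], and $\mathcal P$ is an input outside the two limits of Eq. (12). Second, we have derived dissipation only at weak Raman coupling in the normal phase. Third, Eqs. (35)–(43) are exact statements about the linear, dissipationless equations at $T=0$. A real cloud is collisionless at its edge, and spin relaxation slows sharply when the Fermi level lies below the band crossing, as the expression for $W_+$ shows. The continuous spectrum shows that $\omega_{\rm HY}$ is not a hydrodynamic mode frequency in that regime. Predicting the experimental line shape there would require kinetic theory.

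The most direct test is Eq. (29). Sound velocity and attenuation have been measured in a homogeneous unitary Fermi gas [22], and $k_{\rm r}$ can be set by the angle between the Raman beams. Nonreciprocal sound is known in magnetic solids [23]. In the atomic gas, the relaxational loss in one direction should vanish at a detuning fixed by the measured sound velocity, with no adjustable parameter.
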